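\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem{PROB}[THEO]{Problem}
\newtheorem{CLAIM}[THEO]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\bS{\mathbb S}
\def\CP{\mathbb{CP}}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\bd{\mathbf d}
\def\Gr{\mathfrak G}
\def\sD{\mathsf D}
\def\eps{\varepsilon}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Map}{Map}
\def\cova{\cov_{\mathrm{ap}}}
\def\covr{\cov_{\mathrm{res}}}

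\begin{document}

\title{Covering numbers of real polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, V.~Vassiliev asked how many open sets are needed to choose continuously
a real solution, exact or approximate, of the system $x^2-y^2+\ell_1=0$,
$xy+\ell_2=0$ with arbitrary affine functions $\ell_1,\ell_2$. He proposed the
same question for higher degrees and other numbers of unknowns.

We show that the answer for approximate solutions is $2$. For exact solutions no
such cover exists, and the answer becomes $4$ once a plane of degenerate systems
is deleted. The proofs stratify the systems by multiplicity patterns, attach
generators to the walls, and read off a relation in codimension two.

We then treat systems of arbitrary odd degrees. In two unknowns, three sets
always suffice for approximate solutions, and three are needed for large degrees.
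In three or more unknowns, the number of sets tends to infinity with the degrees.
If the error is measured by the residual instead, then $n+1$ sets suffice in
$n\ge2$ unknowns for all degrees, and no bound independent of $n$ exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Outline of Results}

In \cite[\S2]{Va3}, V.~Vassiliev posed Problems A and B below. They stem from the
work of S.~Smale \cite{Sm}, who estimated the number of branchings in root-finding
algorithms by the genus of a covering in the sense of A.~Schwarz \cite{Sch}.
Throughout, letters mark statements quoted from the literature, and numbers mark
those proved here.

Let $\cQ\cong\R^6$ be the space of systems
\begin{equation}\label{eq:V}
x^2-y^2+\ell_1(x,y)=0,\qquad xy+\ell_2(x,y)=0,\qquad \deg\ell_1,\deg\ell_2\le1 .
\end{equation}
Each of them has a real solution.

\begin{PROB}\label{A}
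Find the least number of open sets covering $\cQ$ on each of which a real solution
of \eqref{eq:V} can be chosen continuously.
\end{PROB}

\begin{PROB}\label{B}
Answer the same question when the chosen point is only required to lie within a
fixed distance $\eps>0$ of a real solution.
\end{PROB}

Vassiliev notes the lower bound $2$, asks whether it is sharp, and points out that
both problems extend to higher degrees and other numbers of unknowns. For complex
equations, the cohomology of the covering formed by the solutions gives lower
bounds; see \cite{Sm} and, for recent work, \cite{CW,CG}. Over the reals the
number of solutions jumps and there is no such covering. The closest earlier work
known to us concerns one unknown.

\begin{THEO}[\cite{Va1}]
The least number of branchings in an algorithm approximating a root of a real
polynomial of degree $d$ is $d/2$ for even $d$. It is at least $1$ for odd
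$d\ge3$, and equals $1$ for $d=3,5$.
\end{THEO}

\begin{CLAIM}[\cite{Va2}]\label{D}
For monic real polynomials of odd degree $d$, the least number of open sets on
which a real root can be continuously $\eps$-approximated grows, for small $\eps$,
at least as $\log_2d$.
\end{CLAIM}

Our upper bounds contradict Claim \ref{D} as stated. Remark \ref{rem:one} gives a
short independent check of this, and nothing below relies on \cite{Va2}.

Our starting point is the method of G.~Katz, B.~Shapiro and V.~Welker \cite{KSW}.
They stratify a space of real polynomials by the multiplicity patterns of the real
roots, record a loop by the word of walls that it crosses, and obtain one relation
from each stratum of codimension two. We apply this scheme with non-constant
coefficients. A choice of solutions on two open sets labels each path by a path in
a graph built from the roots, and the strata impose equations on these labels.

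To study higher degrees, let $\bd=(d_1,\dots,d_n)$ consist of \emph{odd} numbers.
Let $\cP_\bd$ be the affine space of real systems $f=(f_1,\dots,f_n)$ with
$$f_i=x_i^{d_i}+\text{terms of total degree less than }d_i .$$
The set $Z(f)\subset\R^n$ of real solutions is finite, because the leading forms
have no common complex zero other than $0$. It is non-empty, because $f$ is proper
of degree one.

\begin{definition}
Let $\mathcal F$ be a space of systems. Consider open covers $U_1,\dots,U_m$ of
$\mathcal F$ with continuous maps $\phi_i:U_i\to\R^n$. We denote the least possible
$m$ by $\cov(\mathcal F)$, $\cova(\mathcal F)$ or $\covr(\mathcal F)$ when we
require, respectively,
$$\phi_i(f)\in Z(f),\qquad \dist(\phi_i(f),Z(f))<\eps,\qquad |f(\phi_i(f))|<\eps .$$
\end{definition}

For $\cQ$ and $\cP_\bd$, the substitution $f_i(x)\mapsto t^{\deg f_i}f_i(x/t)$
shows that the last two numbers do not depend on $\eps$. Problems \ref{A} and
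\ref{B} ask for $\cov(\cQ)$ and $\cova(\cQ)$.

\medskip\noindent\emph{Outline of the results:}
In \S\ref{sec:quad} we solve both problems. Theorem \ref{th:exact} shows that no
cover as in Problem \ref{A} exists, and that $\cov=4$ on the complement of a
$2$-plane in $\cQ$. Theorem \ref{th:approx} states that $\cova(\cQ)=2$.

In \S\ref{sec:upper} and \S\ref{sec:lower} we show that $\cova(\cP_\bd)$ behaves
differently in two and in three unknowns. For $n=2$ it is at most $3$ (Theorem
\ref{th:upper}) and equals $3$ for large degrees (Theorem \ref{th:two}). For
$n\ge3$ it tends to infinity with the degrees (Theorem \ref{th:three}). By contrast,
$\covr(\cP_\bd)\le n+1$ for all $n\ge2$ and all degrees (Theorem \ref{th:upper}),
although there is no bound independent of $n$ (Theorem \ref{th:res}). These two
sections use further tools, credited where they appear. Theorems \ref{th:three} and
\ref{th:res} rest on the Sullivan conjecture and give no rate of growth.

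\subsection{Stratification of the space of quadratic systems}

Put $z=x+iy$. Adding $2i$ times the second equation of \eqref{eq:V} to the first
and translating $z$, we obtain
$$F_P(z):=z^2+2a\bar z-c=0,\qquad P=(a,c)\in\C^2 .$$
The translation does not affect covering numbers, so we replace $\cQ$ by $\C^2$.
The point $P=0$ corresponds to the plane $\cQ_0\subset\cQ$ of equations
$(z-z_0)^2=0$.

The group $\C^*$ acts by $\lambda\cdot(a,c)=(\lambda^2\bar\lambda^{-1}a,\lambda^2c)$,
and $\lambda$ multiplies the roots by $\lambda$. Put $\|P\|=|a|^2+|c|$. We identify
the $3$-sphere $\bS=\{\|P\|=1\}$ with $(\C^2\setminus0)/\R_{>0}$.

Every orbit with $a\ne0$ meets the plane $a=1$, on which the cube roots of unity
act by rotations. In this plane the discriminant is the classical deltoid
$c=\zeta^2+2\bar\zeta$, $|\zeta|=1$. It has three cusps, meets every ray from $0$
once, and bounds a closed disk $\sD$. Thus $\C^2\setminus0$ consists of four strata:
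the \emph{inner chamber}, the \emph{outer chamber} (which contains $a=0$), the
\emph{wall} and the \emph{cusp stratum}.

\begin{proposition}\label{pr:strata}
\begin{itemize}
\item[(a)] Inside the deltoid there are four simple roots, labeled $0,1,2,3$. The
rotations fix the label $0$ and permute $1,2,3$ cyclically. Outside there are two
simple roots.
\item[(b)] On one of the three open arcs of the deltoid, $0$ and $3$ merge into a
double root of index $0$, which disappears outside. The roots $1,2$ stay simple and
become the two outer roots.
\item[(c)] At one end of this arc the root $1$ joins the double root, and at the
other end the root $2$ does. The triple root has index $1$, and the remaining root
is simple.
\end{itemize}
\end{proposition}

\begin{proof}
The map $z\mapsto z^2+2\bar z$ is proper of degree $2$, with Jacobian $4(|z|^2-1)$.
So the number of roots is constant on each side of the deltoid. For $c=0$ the roots
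are $0$, of index $-1$, and the cube roots of $-8$, of index $1$. For large $|c|$
all roots have index $1$, so there are two.

Eliminating $\bar z$ gives $z^4-2cz^2+8z+c^2-4\bar c=0$. For $c=\zeta^2+2\bar\zeta$
with $\zeta=e^{i\theta}$, this quartic has the double root $\zeta$ and the roots
$r_\pm=-e^{i\theta}\pm2e^{-i\theta/2}$, and all of them solve the system. For
$0<\theta<2\pi/3$ we have $|r_\pm|>1$, so $r_\pm$ are simple of index $1$ and $\zeta$
has index $0$. By counting, two roots of opposite indices tend to $\zeta$ from
inside, and none from outside. Finally, $r_+=\zeta$ at $\theta=0$ and $r_-=\zeta$ at
$\theta=2\pi/3$, and in each case the other root has modulus $3$.
\end{proof}

The closures $\bS_\inn,\bS_\out$ of the two chambers in $\bS$ are solid tori. They
are covered three and two times, respectively, by the maps
\begin{equation}\label{eq:param}
S^1\times\sD\ni(\lambda,c)\mapsto\lambda\cdot(1,c),\qquad
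S^1\times\sD'\ni(\lambda,a)\mapsto\lambda\cdot(a,1),
\end{equation}
where $\sD'$ is a closed disk, star-shaped and symmetric about $0$. The roots extend
continuously from the interiors of these disks to their boundaries. They define
coverings $A_\inn\to\bS_\inn$ and $A_\out\to\bS_\out$ with four and two sheets. The
monodromies along the cores are a $3$-cycle fixing $0$ and the transposition. A
generic $S^1$-orbit runs three times around $\bS_\inn$ or twice around $\bS_\out$.

The \emph{covering number} of a map $E\to X$ is the least number of open sets
covering $X$ over each of which it has a section. We write $A^{*m}$ for the $m$-fold
join of $A$, with points $\sum t_ia_i$. As in \cite{Sch}, a partition of unity turns
$m$ such sections into a section of the $m$-fold fiberwise join of $E$. Conversely,
a section of the join gives sections over the open sets $\{t_i>0\}$.

\section{Computing $\cov$ and $\cova$ for the quadratic system}\label{sec:quad}

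\subsection{Exact solutions}

\begin{lemma}\label{lm:simple}
A continuous choice of a root on an open subset of $\C^2$ takes only simple roots
as values. In particular, its domain does not contain $0$.
\end{lemma}

\begin{proof}
The equation $z^2=c$ has no continuous solution near $c=0$. The double root on the
wall cannot be chosen, since it disappears outside. Suppose that the triple root is
chosen at a cusp. In the adjacent part of the inner chamber, the choice is then one
of the three roots tending to it. Each of these becomes the double root on one of
the two adjacent arcs, which we have just excluded.
\end{proof}

\begin{theorem}\label{th:exact}
The space $\cQ$ has no open cover as in Problem \ref{A}. On the other hand,
$\cov(\cQ\setminus\cQ_0)=4$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lm:simple}. Every $P\ne0$ has a simple
root, so $\bS$ is covered by open sets with sections. Since $\dim\bS=3$, this cover
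has a refinement consisting of four families of pairwise disjoint open sets.
Extending by the action of $\R_{>0}$, we get $\cov\le4$.

Suppose that three sets suffice. By Lemma \ref{lm:simple} we get sections of the
bundles $A_\inn^{*3}$ and $A_\out^{*3}$ which use only simple roots and agree on the
torus $\bS_\inn\cap\bS_\out$. Cut this torus along the cusp circle. We obtain an
annulus $S^1\times[0,1]$, whose first factor is the orbit direction, and a map
$$g:S^1\times[0,1]\to\{1,2\}^{*3}=S^2 .$$
By Proposition \ref{pr:strata}(c), $g$ sends the two boundary circles into the
triangles $\{2\}^{*3}$ and $\{1\}^{*3}$. Contracting these triangles to corresponding
vertices, we deform $g$ so that it is constant on each boundary circle. This
homotopy extends to homotopies of both sections. Now $g$ has a degree $j$.

Lift the inner section by \eqref{eq:param} to a map
$S^1\times\sD\to\{0,1,2,3\}^{*3}$. The boundary torus consists of three annuli, which
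cover the spheres $\{1,2\}^{*3}$, $\{2,3\}^{*3}$, $\{3,1\}^{*3}$ with degrees $\pm j$.
Each of these spheres contains a triangle not contained in the other two, so their
classes are independent in the second homology of the $2$-complex
$\{0,1,2,3\}^{*3}$. As the torus bounds, $j=0$. After a further homotopy we may
therefore assume that $g$ does not depend on the orbit coordinate.

Now lift the outer section to a map $G:S^1\times\sD'\to S^2$. The pairs
$(\lambda,a)$ and $(-\lambda,-a)$ give the same system with the two sheets
interchanged, so $G(-\lambda,-a)=-G(\lambda,a)$. For $a\in\partial\sD'$, the value
$G(\lambda,a)$ does not depend on $\lambda$. Hence the map $(t,a)\mapsto G(e^{it},a)$
on the ball $[0,\pi]\times\sD'$ is odd on the boundary with respect to the involution
$(t,a)\mapsto(\pi-t,-a)$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\subsection{Approximate solutions: the wall and the cusp relation}

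For a finite set $A$, let $\Gr(A)=A*A$. This is the complete bipartite graph with
vertices $i'$ and $i''$, $i\in A$. If $0\in A$, the edges containing $0'$ or $0''$
form a spanning tree. So $\pi_1(\Gr(A),0')$ is free on generators $x_{ij}$,
$i,j\ne0$, given by the edges from $i'$ to $j''$. Merging $k$ with $0$ kills the
generators with an index $k$ and preserves the others.

Let $\Phi=\pi_1(\Gr(\{0,1,2,3\}),0')$. Let $\rho$ be the automorphism induced by the
cycle $(123)$, and let $\sigma:\Phi\to\Phi$ be the retraction that merges $3$ with
$0$. We write $\equiv$ for equality modulo commutators.

\begin{lemma}\label{lm:word}
Let $y\in\sigma(\Phi)$ with $y\equiv x_{11}x_{21}^{-1}x_{22}x_{12}^{-1}$. Then
$$\sigma\big(w\,\rho(w)\,\rho^2(w)\big)=y$$
for some $w\in\Phi$ with $w\equiv w_0:=x_{11}x_{12}^{-1}x_{21}^{-1}$.
\end{lemma}

\begin{proof}
For $w=w_0$ the left side is $y_0=w_0x_{22}\equiv y$. So $v=yy_0^{-1}$ lies in the
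commutator subgroup of $\sigma(\Phi)$. The homomorphisms $\sigma\rho$ and
$\sigma\rho^2$ send $\sigma(\Phi)$ to the cyclic groups $\langle x_{22}\rangle$ and
$\langle x_{11}\rangle$, so they kill $v$. Take $w=vw_0$.
\end{proof}

Let $W$ be the interior of $\{(P,z):\dist(z,Z(P))<\eps\}$. Call a pair $(P,P')$
\emph{admissible} if $P$ lies in the inner chamber, or $P'$ lies in the outer
chamber, or $P=P'=0$.

\begin{lemma}\label{lm:shift}
For each $R$ there is $\eta>0$ with the following property. If $(P,P')$ is
admissible, $\|P\|\le R$ and $|P-P'|<\eta$, then $(P,z)\in W$ for all $z\in Z(P')$.
\end{lemma}

\begin{proof}
A root of non-zero index persists under perturbation. So $(P,z)\in W$ whenever $z$
is within $\eps$ of such a root of $P$. By compactness, it suffices to treat $P,P'$
close to a given $P_0$. Then $z$ is close to a root $z_0$ of $P_0$. If $z_0$ has
non-zero index, $P$ has a root of non-zero index close to $z_0$. Otherwise $z_0$ is
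the double root on the wall. Then $P'$ is not in the outer chamber, so $P$ is in the
inner one and has simple roots close to $z_0$.
\end{proof}

Next we thicken the strata. In the plane $a=1$, take a slightly smaller homothetic
copy of the deltoid and a thin neighborhood of it inside $\operatorname{int}\sD$.
Divide this neighborhood into three disks around the cusps and three strips along
the arcs. Let $\nu$ collapse the disks to the cusps of the true deltoid and project
the strips onto its arcs. Let it map the two remaining open regions homeomorphically
onto the inside and the outside. We choose $\nu$ to commute with the rotations, to
be the identity far away, and to move points by less than $\delta$. The picture can
be made to vary by an isotopy as $\delta\to0$.

Extend $\nu$ to $\C^2$ by the action of $\C^*$ and by the identity on $a=0$. Then let
$\delta$ be a continuous function of $\|P\|$. All pairs $(P,\nu(P))$ are admissible.
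By Lemma \ref{lm:shift} we can choose $\delta$ so that
\begin{equation}\label{eq:nu}
(P,z)\in W\quad\text{for all }P\in\C^2,\ z\in Z(\nu(P)).
\end{equation}

\begin{proposition}\label{pr:two}
The fiberwise join of two copies of $\{(P,z):z\in Z(\nu(P))\}$ has a continuous
section over $\C^2\setminus0$.
\end{proposition}

\begin{proof}
The regions above divide $\C^2\setminus0$ into four closed pieces. This decomposition
is the product of a ray with a decomposition of $\bS$, and we suppress the ray. The
pieces are two solid tori $D_\inn$, $D_\out$, the thickened wall
$D_w=S^1\times[0,1]\times[0,1]$, and a tube $D_c=S^1\times D^2$ around the cusp
circle. Here $S^1$ is the orbit direction, and the last factor of $D_w$ goes across
the wall, from $D_\inn$ to $D_\out$.

The roots of $\nu(P)$ are the images of a covering over each piece. These are the
pullbacks of $A_\inn$ and $A_\out$, the trivial covering of $D_w$ with fiber
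$\{0,1,2\}$, and a trivial double covering of $D_c$. On the common faces they are
related by the merges of Proposition \ref{pr:strata}. We need sections of the four
associated bundles of graphs $\Gr(\cdot)$ that are compatible with these merges.

Given a section and a path within one piece, trivialize the covering along the path.
The section then gives a path in the graph, which we call the \emph{label} of the
path. Let $\Pi=\{1\}\times[0,1]\times[0,1]\subset D_w$. Choose base points of $D_\inn$
and $D_\out$ on the two sides of $\Pi$ that lie in these pieces. Our sections will
have constant labels along these two sides.

\smallskip\emph{The chambers.} The orbits through the base points are $\beta^3$ and
$\alpha^2$, where $\beta$ and $\alpha$ generate $\pi_1(D_\inn)$ and $\pi_1(D_\out)$.
Over $D_\out$, take a section for which $\alpha$ has the label $1'\to1''\to2'$. The
monodromy interchanges $1$ and $2$, so $\alpha^2$ has the label
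$$\gamma:\ 1'\to1''\to2'\to2''\to1' .$$
Its homology class in $\Gr(\{0,1,2\})$ is that of
$x_{11}x_{21}^{-1}x_{22}x_{12}^{-1}$. Over $D_\inn$, for any $w\in\Phi$ there is a
section with value $0'$ at the base point for which $\beta$ has the label $w$.
Interchanging the names $1,2$ at the outset if necessary, $\beta^3$ has the label
$w\rho(w)\rho^2(w)$.

\smallskip\emph{The wall.} Fix a path $p_0$ from $0'$ to $1'$ in $\Gr(\{0,1,2\})$ and
put $p=x_{11}^kp_0$, where $k\in\Z$ will be chosen later. Define the section on $\Pi$
by giving the label $p$ to every segment across the wall. It extends over $D_w$
provided that
$$\sigma\big(w\rho(w)\rho^2(w)\big)=p\gamma p^{-1}.$$
Indeed, this equation allows us to fill one end of $D_w$, and $D_w$ retracts onto the
part that is then filled. By Lemma \ref{lm:word}, the equation has a solution
$w\equiv w_0$ for every $k$.

\smallskip\emph{The cusp.} We now have a map from $\partial D_c$ to the graph of a
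two-element set, which is a circle. It extends over $D_c$ if and only if it has degree
zero on a meridian. Choose a meridian that crosses $D_w$ along the two ends of $\Pi$.
It consists of these two segments, an arc in $D_\inn$ and an arc in $D_\out$.

The label of the outer arc does not depend on $k$. The inner arc, closed up by a side
of $\Pi$, is a power of $\beta$. So its label is a fixed word in $w$, $\rho(w)$,
$\rho^2(w)$, and its homology class does not depend on $k$ either. The two segments
have the labels $p$ and $p^{-1}$. By Proposition \ref{pr:strata}(c), one of them is
read after merging $1$ with $0$, and the other after merging $2$ with $0$. The first
merge kills $x_{11}$, and the second sends it to a generator. Hence the degree on the
meridian is $\pm k+\mathrm{const}$, and it vanishes for a suitable $k$.
\end{proof}

\begin{theorem}\label{th:approx}
$\cova(\cQ)=2$.
\end{theorem}

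\begin{proof}
One set is not enough, since an $\eps$-approximate root of $z^2=c$ on a large circle
would yield a continuous square root.

Write the section of Proposition \ref{pr:two} as $t_1s_1+t_2s_2$. The closed sets
$X_i=\{t_i\ge1/2\}\cup\{0\}$ cover $\C^2$. Setting $s_i(0)=0$ makes $s_i$ continuous
on $X_i$, because all roots tend to $0$ with $P$. Extend $s_i$ continuously to $\C^2$.
By \eqref{eq:nu}, the open set $\{P:(P,s_i(P))\in W\}$ contains $X_i$.
\end{proof}

\section{Systems of odd degrees: upper bounds}\label{sec:upper}

Let $I=[-1,1]^n$. A continuous map $h:X\times I\to\R^n$ is called \emph{outward} if
$x_ih_i(P,x)>0$ whenever $|x_i|=1$. Each $h(P,\cdot)$ then has degree one on
$\partial I$, and so has a zero.

\subsection{A self-map of the join}

We shall construct a fiberwise self-map of a join that is zero on homology, and
iterate it. Self-maps of degree zero were iterated in a similar spirit by Conner and
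Floyd \cite{CF}.

\begin{lemma}\label{lm:nil}
Let $Y$ be a simply connected CW-complex and let $\varphi:Y\to Y$ induce zero on
reduced integral homology. Then the iterate $\varphi^{N_j}$, where $N_j=2^{j-1}-1$,
is null-homotopic on the $j$-skeleton $Y^{j}$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. Let $j\ge2$, $N=N_{j-1}$ and $\xi\in\pi_j(Y)$. The Hurewicz
image of $\varphi_*\xi$ vanishes. For $j=2$ this gives $\varphi_*\xi=0$. For $j\ge3$
the relative Hurewicz theorem gives $\pi_j(Y,Y^{j-1})\cong H_j(Y,Y^{j-1})$, so
$\varphi_*\xi$ comes from $Y^{j-1}$. In both cases $\varphi^{N+1}$ kills $\pi_j(Y)$.
By induction, $\varphi^N|Y^j$ factors up to homotopy through the wedge of $j$-spheres
$Y^j/Y^{j-1}$. So $\varphi^{2N+1}|Y^j$ is null-homotopic.
\end{proof}

\begin{proposition}\label{pr:brouwer}
Let $n\ge2$, let $X$ be a locally finite polyhedron of finite dimension, and let
$h:X\times I\to\R^n$ be outward. For every open neighborhood $W$ of $h^{-1}(0)$ in
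$X\times I$, the projection $W\to X$ has covering number at most $n+1$.
\end{proposition}

\begin{proof}
We may assume that $W\subset X\times\operatorname{int}I$. Choose an $n$-simplex
$\Delta$ containing $I$ in its interior. Interpolating linearly along rays, extend $h$
to $X\times\Delta$ so that $h(P,x)=x$ on $\partial\Delta$. Since $h$ is outward, this
creates no zeros. Away from the zeros, let $u(P,x)\in\partial\Delta$ be the radial
projection of $h(P,x)$. Choose a continuous $\lambda:X\times\Delta\to[0,1]$ equal to
$1$ on $h^{-1}(0)$, with support $E\subset W$.

Triangulate $X$ so finely that $\tau\times E_\tau\subset W$ for every closed simplex
$\tau$, where $E_\tau\subset I$ is the projection of $E\cap(\tau\times I)$. Choose a
compact polyhedral neighborhood $A'_\tau$ of $E_\tau$ with
$\tau'\times A'_\tau\subset W$ for all simplices $\tau'\supset\tau$. Let $A_\tau$ be
the union of the $A'$ over all faces of $\tau$. These polyhedra are non-empty,
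increase with $\tau$, and satisfy $\tau\times A_\tau\subset W$. The joins
$Y_\tau=A_\tau^{*(n+1)}$ are simply connected, since $n+1\ge3$. It suffices to
construct a map $s:X\to I^{*(n+1)}$ with $s(\tau)\subset Y_\tau$ for all $\tau$.

\smallskip\emph{The self-map.} Fix $\tau$ and $P\in\tau$, and write $A=A_\tau$,
$Y=Y_\tau$. Using barycentric coordinates, regard the weights $t=(t_0,\dots,t_n)$ of a
point $\sum t_ia_i\in Y$ as a point of $\Delta$. Let $Y^\partial\subset Y$ be the
subcomplex where some weight vanishes. Define $\psi_P:Y\to Y^\partial*A$ by
$$\psi_P\Big(\sum t_ia_i\Big)=\big(1-\lambda(P,t)\big)\sum u_i(P,t)\,a_i
\;+\;\lambda(P,t)\,t .$$
In the last term $t$ is a point of $A$, which it is whenever $\lambda(P,t)>0$. If some
$t_i=0$, then $\lambda=0$ and $u=t$, so the formula does not involve $a_i$. Thus
$\psi_P$ is well defined and continuous.

There is also a map $Y^\partial\to A^{*n}$. Order the weights as
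$t_{(1)}\ge\dots\ge t_{(n+1)}=0$. For $1\le k\le n$, give the $k$-th factor the weight
$k(t_{(k)}-t_{(k+1)})$. When this is positive, the set of indices of the $k$ largest
weights is well defined and locally constant, and we use the point $a_i$ with the
least index in this set. Composing, we obtain
$$\varphi_P:Y\xrightarrow{\ \psi_P\ }Y^\partial*A\longrightarrow A^{*n}*A=Y .$$
It depends continuously on $P$, and its formula does not depend on $\tau$.

\smallskip\emph{The map $\varphi_P$ is zero on reduced homology.} Triangulate $A$ and
fix a vertex. Let $e_i$, $0\le i\le n$, be the simplicial map that replaces $a_i$ by
this vertex. The $e_i$ act on $Y$ and on $Y^\partial*A$, and they commute with each
other and with $\psi_P$. On $\tilde H_*(Y)$ each $e_i$ is zero, since it factors
through a cone. Every simplex of $Y^\partial*A$ omits one of the first $n+1$ factors,
and so is fixed by some $e_i$. Hence $\prod(1-e_i)$ vanishes on the chains of
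$Y^\partial*A$. On reduced homology we get
$$\psi_{P*}=\psi_{P*}\prod(1-e_i)=\prod(1-e_i)\,\psi_{P*}=0 .$$

\smallskip\emph{The section.} Since the $Y_\tau$ are simply connected, $s$ exists on
the $2$-skeleton of $X$. Suppose that it exists on the $j$-skeleton, and replace it by
$P\mapsto\varphi_P^{N_j}(s(P))$. This map still sends each simplex $\tau$ to $Y_\tau$.
Let $\tau$ be a $(j+1)$-simplex and $P_0\in\tau$. On $\partial\tau$ the new map is
homotopic in $Y_\tau$ to $\varphi_{P_0}^{N_j}\circ s$, which is null-homotopic by Lemma
\ref{lm:nil}. So it extends over $\tau$. The induction ends after $\dim X$ steps.
\end{proof}

\subsection{From small residuals to nearby roots in the plane}

To bound $\cova$ we must discard the roots that disappear under perturbation. In two
unknowns this can be done by averaging the argument of $f=f_1+if_2$. Let $B(x)$ be the
open $\eps$-disk around $x$. Let $C\subset\cP_\bd\times\R^2$ be the closure of the set
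of pairs $(f,x)$ such that $f$ has no zero in $B(x)$.

\begin{lemma}\label{lm:arg}
For $(f,x)\in C$, the function $\arg f$ has a bounded continuous branch on
$B(x)\setminus Z(f)$. Its mean value $\theta(f,x)\in\R/2\pi\Z$ is continuous on $C$.
\end{lemma}

\begin{proof}
Consider a loop in $B(x)\setminus Z(f)$. It lies in $B(x')$ for pairs $(f',x')$
arbitrarily close to $(f,x)$ with $f'\ne0$ on $B(x')$. So $f$ has winding number zero
on it, and a branch exists. It is unique modulo $2\pi$, since $Z(f)$ is finite.

On a segment avoiding $Z(f)$, either $f_1$ vanishes identically and the argument is
constant, or $f_1$ has at most $d_1$ zeros. So the oscillation of the branch is at most
$\pi(d_1+1)$.

Let $(f^k,x^k)\to(f,x)$ in $C$, and normalize the branches at a point of
$B(x)\setminus Z(f)$. They are uniformly bounded and converge locally uniformly on this
connected set. By dominated convergence, their mean values converge.
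\end{proof}

\begin{theorem}\label{th:upper}
For all odd degrees, $\covr(\cP_\bd)\le n+1$ if $n\ge2$, and $\cova(\cP_\bd)\le3$ if
$n=2$.
\end{theorem}

\begin{proof}
Choose a continuous $R:\cP_\bd\to\R_{>0}$ such that $f_i$ has the sign of $x_i$ on the
$\eps$-ball around $x$ whenever $|x_i|=\max_j|x_j|=R(f)$. Then $h(f,x)=f(R(f)x)$ is
outward. Proposition \ref{pr:brouwer} with $W=\{|h|<\eps\}$ gives the first bound.

Let $n=2$. Extend $e^{i\theta}$ from $C$ to a continuous map
$g:\cP_\bd\times\R^2\to\R^2$. If $|x_i|=\max_j|x_j|=R(f)$, then $f(B(x))$ lies in the
open half-plane where the $i$-th coordinate has the sign of $x_i$. So $(f,x)\in C$, and
$g(f,x)$ lies in the same half-plane. Thus $h(f,x)=g(f,R(f)x)$ is outward. The zeros of
$g$ lie in the open complement of $C$, on which $\dist(x,Z(f))<\eps$. Apply Proposition
\ref{pr:brouwer} to this complement, rescaled by $R(f)$.
\end{proof}

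\begin{remark}\label{rem:one}
Taking $d_2=1$, we see that three sets suffice for a single equation of odd degree,
contrary to Claim \ref{D}. Since this conflicts with a published statement, we give a
direct check. Some finite cover $U_1,\dots,U_m$ with $\eps$-approximate roots exists,
because sign changes persist and the space of polynomials has finite dimension. Let
$m\ge4$. Choose a continuous function $x(f)$ lying more than $\eps$ to the right of all
real roots when $f\notin U_1\cup U_2$, and more than $\eps$ to the left of them when
$f\notin U_3\cup\dots\cup U_m$. Put
$$J(f)=\int_{x(f)-\eps}^{x(f)+\eps}f(t)\,dt .$$
The open sets $\{J<0\}\subset U_1\cup U_2$ and $\{J>0\}\subset U_3\cup\dots\cup U_m$ are
disjoint, so their union needs only $m-2$ sets. If $J(f)=0$, then $f$ changes sign
within $\eps$ of $x(f)$, and this is an open condition. Hence $m-1$ sets suffice.
\end{remark}

\section{Systems of odd degrees: lower bounds}\label{sec:lower}

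\subsection{Realizing zero loci by monic systems}

In \cite[\S3]{KSW}, a prescribed hypersurface in $\R\times X$ is realized as the zero
locus of a family of monic polynomials. We need a version for systems, in which certain
degenerate zeros are not allowed to split.

\begin{lemma}\label{lm:real}
Let $X$ and $C\subset X\times I$ be compact, and let $h:X\times I\to\R^n$ be outward.
Let $p(P,t)=\prod_{j=1}^e(t-r_j(P))\ge0$, where $e\ge0$ and the $r_j:X\to(-1,1)$ are
continuous. Assume that, for some constant $K$,
$$p(P,x_i)\le K|h(P,x)|\qquad\text{for all }(P,x)\in C\text{ and all }i .$$
If $e>0$, assume also that $h$ has jointly continuous $x$-derivatives of all orders.

Then, for all sufficiently large odd $d_1,\dots,d_n$, there is a continuous map
$X\to\cP_\bd$, $P\mapsto f_P$, such that $Z(f_P)\subset I$, and $f_P(x)\ne0$ whenever
$(P,x)\in C$ and $h(P,x)\ne0$.
\end{lemma}

\begin{proof}
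Apply Newton's interpolation formula with nodes $r_j(P)$ to each variable in turn.
Divided differences depend continuously on the nodes, so we get
$$h=h_0+\sum_i p(P,x_i)\,q_i,$$
where $h_0$ is a polynomial in $x$ with coefficients continuous in $P$, and the $q_i$
are continuous. (For $e=0$ take $h_0=0$, $q_1=h$.) Replace the $q_i$ by close
approximations that are polynomial in $x$. We obtain an outward map $g$, polynomial of
some degree $D$ in $x$, with $|g-h|\le|h|/3$ on $C$. Put $\Lambda=3nK$ and
$$f_{P,i}(x)=x_i^{d_i-e}\,p(P,x_i)+\Lambda\,g_i(P,x).$$
For $d_i>\max(D,e)$ this system lies in $\cP_\bd$. On $C$ we have
$|f_P-\Lambda h|\le\frac23\Lambda|h|$, which gives the last assertion.

Now let $\varrho=|x_i|=\max_j|x_j|\ge1$. Since $e$ is even, the first summand has the
sign of $x_i$. Its modulus is at least $c\varrho^{d_i-e}$ for a constant $c>0$. As $g$
is outward, the second summand has the same sign for $\varrho\le1+\eta$, with some
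$\eta>0$. It is $O(\varrho^D)$, so for large $d_i$ the first summand dominates it for
all $\varrho\ge1+\eta$. Hence $f_P(x)\ne0$.
\end{proof}

\subsection{Two unknowns}

\begin{theorem}\label{th:two}
If $d_1,d_2$ are odd and sufficiently large, then $\cova(\cP_\bd)=\covr(\cP_\bd)=3$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:upper}, we only need the lower bound. Let $X=S^1\times S^1$. For
$P=(\alpha,\beta)\in X$ and $k=2,3$, let $q_k(P,z)$ be the monic complex polynomial with
the $k^2$ roots
$$\eta\big(2(-1)^k+u+v/10\big),\qquad u^k=\alpha,\quad v^k=\beta .$$
These $13$ roots are distinct. They form a covering $A\to X$ whose two components
correspond to the subgroups $2\Z^2$ and $3\Z^2$ of $\pi_1(X)$. For small $\eta$, the map
$h=q_3\,\bar q_2^{\,2}$ is close to $|z|^{16}z$ on $\partial I$, so it is outward.

Let $C$ be the complement of small open disks around the roots, and apply Lemma
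\ref{lm:real} with $e=0$. The zeros of $f_P$ lie in these disks. For small $\eps$, an
approximate solution in either sense is close to a unique point of $A$. So it suffices
to show that $A\to X$ has covering number at least $3$.

Let $X=U_1\cup U_2$ with $U_1,U_2$ open. The cup product on $H^1(X)$ is non-zero, so one
of these sets contains a non-contractible loop. It then contains a non-contractible
simple closed curve. The class of this curve in $\Z^2$ is primitive, so the curve does
not lift to $A$.
\end{proof}

\subsection{Three or more unknowns}

Lemma \ref{lm:arg} has no analog in $\R^3$. The Hopf map $\R^4\to\R^3$ is a
one-parameter family of quadratic systems in which exactly one member has a zero. No
small perturbation of the family removes this zero, yet it cannot serve as an approximate
solution on an open set of parameters. We shall build families in which such zeros are
indispensable.

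Let $\hat S$ denote the $2$-completion \cite{BK} of a sphere $S$ of dimension at least
$2$. We use the following consequence of H.~Miller's proof of the Sullivan conjecture
\cite{Mi}. For $Z=\CP^\infty$ see also \cite{Za}.

\begin{THEO}[McGibbon \cite{McG}]\label{E}
If $Z$ is a simply connected infinite loop space, then the space of based maps
$\Map_*(Z,\hat S)$ is weakly contractible.
\end{THEO}

Let $G=\Z/2$, acting antipodally on spheres. For a $G$-space $T$, put
$T_{hG}=EG\times_GT$. Over any space mapping to $BG$, let $L$ be the pullback of the
non-trivial line bundle, and let $S(3L)$ be the sphere bundle of $L\oplus L\oplus L$.
The next proof is a version of the argument known as Zabrodsky's lemma.

\begin{lemma}\label{lm:zab}
Let $T$ be a simply connected $G$-space with finitely generated homotopy groups, such
that $\Map_*(T,\hat S)$ is weakly contractible for all $S$ as above. For every $m$ there
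is a finite complex $X$ with a map to $T_{hG}$ such that $S(3L)\to X$ has covering number
greater than $m$.
\end{lemma}

\begin{proof}
The space $T_{hG}$ is weakly equivalent to a CW-complex $\mathcal X$ with finite skeleta.
Suppose that the covering number is at most $m$ over each skeleton. Then the bundle with
fiber $S=(S^2)^{*m}=S^{3m-1}$ has a section over each skeleton.

Write $\hat S$ as the homotopy limit of a tower of $G$-spaces $Y_k$, each with finitely
many non-zero homotopy groups, all finite. Postnikov sections of the Bousfield--Kan tower
will do. By obstruction theory, the space of sections over $\mathcal X$ of the bundle
with fiber $Y_k$ is non-empty and has finitely many components. An inverse limit of
non-empty finite sets is non-empty, so the bundle with fiber $\hat S$ has a section over
$\mathcal X$. In other words, $\Map(T,\hat S)$ has a homotopy fixed point.

By hypothesis, the inclusion of constant maps $\hat S\to\Map(T,\hat S)$ is a weak
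equivalence, and it is equivariant. So $\hat S_{hG}\to BG$ has a section. Then
$H^*(BG;\F_2)$ injects into $H^*(\hat S_{hG};\F_2)=H^*(\mathbb{RP}^{3m-1};\F_2)$, which
is impossible.
\end{proof}

Let $n=3$. Identify the traceless Hermitian $2\times2$ matrices with $\R^3$ so that the
traceless parts of the projectors of rank one form the unit sphere. This identifies
$\CP^1$ with $S^2$. Let $\iota:\partial I\to\CP^1\subset\CP^\infty$ be the map
$x\mapsto x/|x|$.

\begin{lemma}\label{lm:top}
For every $m$ there exist a compact semialgebraic set $X\subset\R^k$, equal to the closure
of its interior, a bundle $E\to X$ with covering number greater than $m$, and continuous
maps
$$\lambda:X\times I\to[0,1],\qquad \kappa:\{\lambda<1\}\to\CP^l,\qquad
\alpha:\{\lambda>0\}\to E,$$
such that $\alpha$ is a map over $X$, and $\lambda=0$, $\kappa=\iota$ on
$X\times\partial I$.
\end{lemma}

\begin{proof}
Let $T$ be the space of maps $I\to\CP^\infty*S^2$ that equal $\iota$ on $\partial I$,
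with $G$ acting on $S^2$. Since $\iota$ is null-homotopic in the join,
$T\simeq\Omega^3\Sigma^3Z$ for $Z=\CP^\infty$. This space is simply connected, with
finitely generated homotopy groups.

By May's approximation theorem \cite{May}, $T$ is weakly equivalent to a union of
cofibrations starting at a point, with quotients
$\mathcal C_3(j)_+\wedge_{\Sigma_j}Z^{\wedge j}$, $j\ge1$. Here $\mathcal C_3(j)$ is a
space with a free action of the symmetric group $\Sigma_j$. Based maps from such a
quotient to $\hat S$ are sections of a bundle with fiber
$$\Map_*(Z^{\wedge j},\hat S)=\Map_*\big(Z^{\wedge(j-1)},\Map_*(Z,\hat S)\big).$$
This fiber is weakly contractible by Theorem \ref{E}. Hence so is $\Map_*(T,\hat S)$.

Take $X\to T_{hG}$ from Lemma \ref{lm:zab}, replace $X$ by a regular neighborhood in some
$\R^k$, and put $E=S(3L)$. Evaluation gives a map over $X$ from $X\times I$ to the
fiberwise join of $\CP^\infty$ and $E$. Write it as $(1-\lambda)\kappa+\lambda\alpha$. By
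compactness, $\kappa$ takes values in some $\CP^l$.
\end{proof}

\begin{theorem}\label{th:three}
Let $n\ge3$. For every $m$ there is $d$ such that $\cova(\cP_\bd)>m$ whenever all $d_i$
are odd and $d_1,d_2,d_3\ge d$.
\end{theorem}

\begin{proof}
Adding the equations $x_i^{d_i}=0$ for $i>3$ reduces the theorem to $n=3$. Take the data
of Lemma \ref{lm:top}. Choose a compact semialgebraic set $C$ with
$\{\lambda\le1/3\}\subset C\subset\{\lambda<1\}$. We use standard facts of semialgebraic
geometry from \cite[Chapters 2 and 9]{BCR}.

\smallskip\emph{Step 1: an outward map with few zeros in $C$.} Regard $\kappa$ as a map to
the Hermitian projectors of rank one in $\C^{l+1}$. Approximate it on $C$ by a Hermitian
matrix with entries polynomial in $(P,x)$. Let $\Pi(P,x)$ be the spectral projector of the
largest eigenvalue of this matrix. It has rank one, is close to $\kappa$ on $C$, and is
real analytic and semialgebraic near $C$.

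Let $\mathcal V$ be the real vector space of complex $2\times(l+1)$ matrices $Q(x)$ whose
entries are polynomials in $x$ of degree at most $k$. For $Q\in\mathcal V$ put
$$B=\{(P,x)\in C: Q(x)\Pi(P,x)=0\}.$$
Each point of $C$ imposes four independent real linear conditions on $Q$. By
interpolation, $k+1$ points with distinct $x$ impose $4(k+1)$ independent conditions. Now
$\dim C\le k+3$, and the $(k+1)$-tuples of points of $C$ with a common $P$ form a set of
dimension at most $k+3(k+1)<4(k+1)$. So for all $Q$ outside a semialgebraic set of positive
codimension,
\begin{equation}\label{eq:B}
\dim B\le k-1,\qquad\text{and every fiber of }B\to X\text{ has at most }k\text{ points}.
\end{equation}

Choose such a $Q$ close to the projection onto the first two coordinates. Let $h$ be the
traceless part of $Q\Pi Q^*$. This matrix has rank at most one, so $h^{-1}(0)\cap C=B$. On
$X\times\partial I$ the map $h$ is close to $x/|x|$. Multiplying $h$ by a smooth cutoff
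function equal to $1$ on $C$, we obtain a smooth outward map on $X\times I$.

\smallskip\emph{Step 2: a polynomial family.} Let $B'\subset X\times(-1,1)$ be the union of
the images of $B$ under the three maps $(P,x)\mapsto(P,x_i)$. It is compact and
semialgebraic, with finite fibers over $X$. Triangulate $X$ so that over each open simplex
$B'$ is a finite union of graphs of continuous semialgebraic functions. At a boundary point
of the simplex, the set of limit values of such a function is connected and finite. So the
function extends continuously to the closed simplex, and then to $X$ by the semialgebraic
Tietze theorem.

We get continuous semialgebraic functions $r_j:X\to(-1,1)$ whose graphs cover $B'$. Each
$\prod_j(x_i-r_j(P))$ vanishes on $B$. By the \L ojasiewicz inequality
\cite[Corollary 2.6.7]{BCR}, the polynomial $p=\prod_j(t-r_j)^{2\mu}$ satisfies
$p(P,x_i)\le K|h|$ on $C$ for some $\mu$ and $K$. For all large odd degrees, Lemma
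\ref{lm:real} now gives a family $f_P\in\cP_\bd$ whose zeros lie in $H\cup B$, where $H$ is
the compact set $\{\lambda\ge1/3\}$.

\smallskip\emph{Step 3: the zeros in $B$ cannot be used.} The set $\{\lambda>0\}$ is open in
$X\times\R^3$. Choose $\eps$ so that it contains the closed $\eps$-neighborhood of $H$. Let
$U\subset X$ be open, and let $\phi:U\to\R^3$ be continuous with
$\dist(\phi(P),Z(f_P))<\eps$. If $P$ is not in the projection of $B$, then $(P,\phi(P))$ is
within $\eps$ of $H$. By \eqref{eq:B} such $P$ are dense in $U$. By continuity,
$\lambda(P,\phi(P))>0$ for all $P\in U$. So $P\mapsto\alpha(P,\phi(P))$ is a section of $E$
over $U$. Hence $m$ such sets cannot cover $X$.
\end{proof}

Finally, the bound $n+1$ of Theorem \ref{th:upper} cannot be replaced by a constant. We do
not know whether it is sharp for $n\ge3$.

\begin{theorem}\label{th:res}
For every $m$ there is $n$ such that $\covr(\cP_\bd)>m$ for all sufficiently large odd
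$d_1,\dots,d_n$.
\end{theorem}

\begin{proof}
Let $T_n$ be the space of maps $I^n\to\partial I^n*S^2$ that are the identity on the
boundary, where $I^n=[-1,1]^n$. Then $T_n\simeq\Omega^nS^{n+2}$. Suspension gives
equivariant maps $T_n\to T_{n+1}$, whose telescope $T$ is weakly equivalent to
$\Omega^\infty\Sigma^\infty S^2$. By Theorem \ref{E}, Lemma \ref{lm:zab} applies to $T$. The
resulting map from a finite complex $X$ factors up to homotopy through some $(T_n)_{hG}$.

Evaluation gives a map $(1-\lambda)u+\lambda\alpha$ from $X\times I^n$ to the fiberwise join
of $\partial I^n$ and $S(3L)$. The map $h=(1-\lambda)u$ is outward and has no zeros in
$C=\{\lambda\le1/2\}$. Apply Lemma \ref{lm:real} with $e=0$. Since $X$ is compact and the
$f_P$ are uniformly proper, $|f_P(x)|<\eps$ implies $\lambda(P,x)>0$ for small $\eps$.
Composing with $\alpha$ turns solutions with small residual into sections of $S(3L)$, so more
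than $m$ open sets are needed.
\end{proof}

\end{document}
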